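\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptionA}{Assumption A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\Pc}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\lra}{\leftrightarrow}

\title{Sharpness and mean-field exponents on the Nishimori line\\ for diluted spin glasses on nonamenable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
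We prove that the bond-diluted $\pm J$ spin glass has a sharp and continuous phase transition on the Nishimori line, with mean-field critical exponents, on every nonamenable unimodular transitive graph when the bond density is slightly above the percolation threshold. The same holds at any fixed mean degree greater than one on graphs of large degree and small spectral radius. The proof expands the magnetisation along the bridges of the percolation cluster, and avoids the conjectured subadditivity of information on graphs with cycles.
\end{abstract}

\section{Introduction}

For percolation and for the Ising ferromagnet on a transitive graph, the order parameter becomes positive exactly where the susceptibility diverges \cite{AB87,ABF87,DT16}. This property is called sharpness, and it is the starting point for the study of critical exponents. Its proofs rest on correlation inequalities that are lost when the couplings take both signs. For a spin glass, the natural place to look for substitutes is the Nishimori line \cite{Nis81}, on which the Gibbs measure is the posterior distribution of an inference problem. On the $\Delta$-regular tree the critical point on this line is known exactly: it is the Kesten--Stigum point $(\Delta-1)\tanh^2\beta=1$ \cite{BRZ95,EKPS00}.

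The argument of Evans, Kenyon, Peres and Schulman \cite{EKPS00} for trees uses the subadditivity of information, and they asked how this extends to graphs with cycles. Abbe and Boix-Adser\`a \cite{ABo19} conjectured that on every graph
\begin{equation}\label{eq:conj}
I(X_u;X_W\mid Y)\le\sum_{v\in W}I(X_u;X_v\mid Y),
\end{equation}
where $X$ is the hidden spin configuration, $Y$ is the collection of noisy edge observations, $W$ is a set of vertices and $I$ is the $\chi^2$-mutual information. This would play the part of the Simon--Lieb inequality, and would rule out order whenever the susceptibility is finite. To our knowledge the conjecture is open. We are also not aware of a published proof of sharpness, of continuity, or of the value of a critical exponent on the Nishimori line, for independent couplings on any one-ended transitive graph.

Here we establish all three for the bond-diluted model on nonamenable graphs, in two ranges of the dilution. The graphs may have many short cycles: the results apply to every nonamenable Cayley graph and to the regular tessellations of the hyperbolic plane. We do not prove \eqref{eq:conj}. Instead we write the magnetisation as a linear term plus corrections indexed by the two-edge-connected components of the cluster, and show that these corrections have the required sign and size \emph{on average}.

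\paragraph{Notation.} We write $f\asymp g$ if $cg\le f\le Cg$ for constants $0<c\le C<\infty$. The values of $c$ and $C$ may change from line to line. For a matrix $K$ indexed by vertices, $\|K\|$ is its operator norm on $\ell^2$. We write $\E[Z;\mathcal E]$ for $\E[Z\one_{\mathcal E}]$, and $|U|$ for the number of vertices of a subgraph $U$.

\section{The Model and the Results}

\subsection{The Model}

\paragraph{Graphs and percolation.}
Throughout, $G=(V,E)$ is an infinite, connected, simple, transitive graph of finite degree $\Delta$. Let $A$ be its adjacency matrix, $o$ a fixed vertex, and $\Lambda_n$ the ball of radius $n$ about $o$. The graph is \emph{nonamenable} if $\|A\|<\Delta$. We always assume that $G$ is \emph{unimodular}, meaning that the mass transport principle
\begin{equation}\label{eq:mtp}
\sum_{x}f(o,x)=\sum_x f(x,o)
\end{equation}
holds for each $f\colon V^2\to[0,\infty]$ that is invariant under the diagonal action of $\operatorname{Aut}(G)$. Cayley graphs and regular hyperbolic tessellations have this property.

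Let $\omega\subset E$ be Bernoulli bond percolation with parameter $p\in(0,1)$. We write $\theta(p)$ for the probability that the cluster of $o$ is infinite, $p_c$ for the critical probability, and $T=T_p$ for the matrix $T(x,y)=\Pb(x\lra y)$. Following \cite{Hut19}, set $p_{2\to2}=\sup\{p:\|T_p\|<\infty\}$.

\paragraph{Spin glass.}
Given $s\in[0,1]$, let $(\xi_e)_{e\in E}$ be independent signs of mean $\sqrt s$, and put $J_e=\xi_e\one\{e\in\omega\}$. We consider the Gibbs weights $\exp(\beta\sum_{xy\in E}J_{xy}\sigma_x\sigma_y)$ on the \emph{Nishimori line}
\[
\tanh^2\beta=s .
\]
The external field is given by a random set $P\subset V$ of pinned vertices, which contains each vertex independently with probability $h\in[0,1]$. Let $\langle\cdot\rangle_n^+$ be the Gibbs measure with $\sigma=+1$ on $P\cup\Lambda_n^c$. Let $\langle\cdot\rangle^{\mathrm f}_n$ be the Gibbs measure on $\Lambda_n$ with no spins fixed. The \emph{magnetisation} and the \emph{susceptibility} are
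\[
M(s,h)=\lim_{n\to\infty}\E\langle\sigma_o\rangle_n^+,\qquad
\chi(s)=\sum_{x\in V}\lim_{n\to\infty}\E\langle\sigma_o\sigma_x\rangle_n^{\mathrm f}.
\]
The density $p$ is fixed and is left out of the notation.

\paragraph{Synchronisation.}
Let $(X_x)_{x\in V}$ be independent uniform signs, and let $Y_{xy}=X_xX_y\xi_{xy}$. For a random sign $Z$, write $\I(Z\mid\mathcal F)=\E[\E[Z\mid\mathcal F]^2]$. For a deterministic subgraph $H$ with observations $Y_H=(Y_e)_{e\in H}$, define
\[
w^s_H(x,y)=\I(X_xX_y\mid Y_H),\qquad
q^{(n)}_H(x)=\I\big(X_x\mid Y_H,\,P,\,X_{P\cup\Lambda_n^c}\big).
\]
The second quantity decreases in $n$ to a limit $q_H(x)$, which does not depend on the centre of the balls. Both $w_H^s(x,\cdot)$ and $q_H(x)$ depend only on the component of $x$ in $H$.

By Bayes' rule, the posterior law of the labels becomes the Gibbs measure once each spin is multiplied by its true label. Hence
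\begin{equation}\label{eq:planted}
M(s,h)=\E\, q_\omega(o),\qquad \chi(s)=\sum_x\E\, w^s_\omega(o,x),
\end{equation}
and we take these as the definitions when $s=1$. The same observation shows that $M$ equals the Edwards--Anderson order parameter $\lim_n\E(\langle\sigma_o\rangle_n^+)^2$, and that $\chi$ equals the spin glass susceptibility. In the language of inference, $M(s,0)>0$ says that the label of $o$ can be reconstructed from infinity.

Note that $M\ge h$ and $\chi\ge1$. Since $M(s,\cdot)$ is a decreasing limit of continuous functions,
\begin{equation}\label{eq:usc}
M(s,0)\ge\limsup_{h\downarrow0}M(s,h).
\end{equation}

\paragraph{Critical point.}
We define $s_c=s_c(p)=\sup\{s\in[0,1]:\chi(s)<\infty\}$. On a regular tree this is the Kesten--Stigum point.

\subsection{Results}

\begin{definition}\label{def:mf}
The model has a \emph{sharp mean-field transition} if $0<s_c<1$ and the following hold.
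\begin{enumerate}[label=(\roman*)]
\item $M(s,0)=0$ for $s\le s_c$, and $M(s,0)>0$ for $s>s_c$.
\item $\chi(s)\asymp(s_c-s)^{-1}$ as $s\uparrow s_c$.
\item Uniformly for $s$ in a neighbourhood of $s_c$ and for $h\in[0,1]$,
\[
M(s,h)\asymp\begin{cases}\dfrac{h}{s_c-s+\sqrt h}& s<s_c,\\[2mm] s-s_c+\sqrt h& s\ge s_c.\end{cases}
\]
\end{enumerate}
\end{definition}

In particular $M(s,0)\asymp s-s_c$ as $s\downarrow s_c$, and $M(s_c,h)\asymp h^{1/2}$. These exponents are those of mean-field percolation, not those of the mean-field ferromagnet.

Our first theorem needs no quantitative hypothesis on the graph.

\begin{theorem}\label{thm:all}
Let $G$ be nonamenable. There exists $p_*>p_c$ such that the model has a sharp mean-field transition for every $p\in(p_c,p_*)$. Moreover, on this interval,
\[
1-s_c(p)\asymp p-p_c .
\]
\end{theorem}

The last statement says that the critical inverse temperature satisfies $e^{-2\beta_c}\asymp p-p_c$. The second theorem reaches high temperatures and large mean degrees.

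\begin{theorem}\label{thm:spread}
For each $\kappa>1$ there are constants $\Delta_0,C<\infty$, depending only on $\kappa$, with the following property. If $\Delta\ge\Delta_0$ and $\|A\|\le\Delta/(2\kappa)$, then the model with $p=\kappa/\Delta$ has a sharp mean-field transition, and
\[
1\le\kappa s_c\le1+C/\Delta .
\]
\end{theorem}

\begin{remark}
A planar graph has an orientation with all out-degrees at most $3$, so it satisfies $\|A\|\le2\sqrt{3\Delta}$. Theorem~\ref{thm:spread} therefore covers all regular hyperbolic tessellations of large degree, including the triangulations. It also covers suitable Cayley graphs of any finitely generated nonamenable group, by \cite{Tho15}.
\end{remark}

Both theorems come from an approximate equation of state. Part of it holds whenever $T$ is bounded. For $s_0\le s\le 1$ with $s_0<1$, put
\begin{equation}\label{eq:eps}
\varepsilon(s_0,s)=\min\Big\{\frac{s-s_0}{1-s_0},\,1-s_0\Big\}.
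\end{equation}

\begin{prop}\label{prop:eos}
Suppose that $\|T\|<\infty$, and let $s_1>0$. There are $c,C\in(0,\infty)$ such that, whenever $s_1\le s_0\le s\le1$, $s_0<1$, $\chi(s_0)<\infty$ and $h\in[0,1]$, the magnetisation $M=M(s,h)$ satisfies
\[
h+c(s-s_0)(M-Ch)-CM^2\ \le\ \frac{M}{\chi(s_0)}\ \le\ h+C\varepsilon(s_0,s)M+CM^2 .
\]
\end{prop}

To exclude a first-order transition, the last term $+CM^2$ must be improved to $-cM^2$. Theorem~\ref{thm:general} shows that this is essentially all that is missing. The hypotheses of Theorems~\ref{thm:all} and \ref{thm:spread} are two ways of obtaining the sign.

\subsection{Background and Discussion}

Exact results on the Nishimori line have mostly come from models with a recursive or mean-field structure. For trees, \cite{BRZ95,EKPS00} identify the threshold, and \cite{CCCST90,GRP20} study its neighbourhood. For the complete graph, see \cite{DAM17}. Diluted spin glasses on sparse random graphs go back to \cite{VB85}. A finite-dimensional model that maps exactly to the pure Ising model is given in \cite{Nis26}, but its couplings are correlated.

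For independent couplings on $\mathbb Z^d$, the existence of an ordered phase is proved in \cite{AMMSS18}. On a general graph, the information-percolation bound of \cite{ABo20,PW20} shows that there is no order for $ps<p_c$. This bounds the threshold but does not characterise it. Placke and Breuckmann \cite{PB23} study the undiluted model on hyperbolic tessellations by series expansion and simulation. They find behaviour compatible with mean-field theory away from the multicritical point, and a first-order transition on the Nishimori line for a dual model. Thus nonamenability and the Nishimori symmetry alone should not be expected to force continuity.

Our proof borrows several tools. The comparison with erasures in Lemma~\ref{lem:message} is the mechanism of \cite{ABo20,PW20}, and the linear estimator in Lemma~\ref{lem:finite} is of the kind used in \cite{EKPS00}. The decomposition into bridges and two-edge-connected components underlies the lace expansion \cite{HS90}, and Lemma~\ref{lem:moments} is a simple case of the operator-norm bounds for graph sums in \cite{MS12}.

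The separation of clusters follows Aizenman and Newman \cite{AN84}, and the passage from inequalities to exponents is in the spirit of \cite{BA91}. The closest precedent for Proposition~\ref{prop:lower} is Hutchcroft's proof \cite{Hut20} that multiple-arm probabilities are comparable to their BK bounds when $T$ is bounded. In Section~\ref{sec:spread} we control loops by the $\ell^2$ norm of a random walk Green function in order to locate a threshold defined by an $\ell^1$ quantity. This technique appears in \cite{Sch01}, and is used for critical point asymptotics of hyperbolic random connection models in \cite{Dic25}.

The dilution is essential to our argument, because it makes the two-edge-connected components finite even though the cluster is infinite. We say nothing about the undiluted model or about $\mathbb Z^d$. It would be interesting to know whether Theorem~\ref{thm:all} holds with $p_*=p_{2\to2}$.

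\subsection{Outline of the Paper and the Argument}

When $T$ is bounded, a cluster is a tree of finite blocks joined by bridges. The information at the entrance to a block is, to first order, a linear function of the information arriving along its other bridges. Section~\ref{sec:prelim} bounds the error in this approximation. The error has a \emph{redundancy} part, which has the sign predicted by \eqref{eq:conj}, and a \emph{synergy} part, which has the opposite sign and is small if the block is trivial or nearly noiseless.

The branches leaving a block must avoid one another, so they are not independent. Section~\ref{sec:branches} shows that they factorise up to constants. The point is that the long branches contribute the true quantities $M$ and $\chi$, while loops are estimated by the supercritical matrix $T$, which is bounded on $\ell^2$ although not on $\ell^1$.

Section~\ref{sec:expansion} sums the errors over all blocks and proves Proposition~\ref{prop:eos}. Section~\ref{sec:critical} derives the critical behaviour, assuming that redundancy outweighs synergy. Section~\ref{sec:specific} checks this assumption in our two settings. The routine preliminary lemmas are proved in Appendix~\ref{app}.

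\section{Preliminaries}\label{sec:prelim}

\paragraph{Messages.}
A \emph{message about} a random sign $Z$ is a variable $t\in[-1,1]$ generated with fresh randomness in two steps. First $|t|$ is sampled independently of everything else. Then $t$ is given the sign of $Z$ with probability $(1+|t|)/2$, and the opposite sign otherwise. Its \emph{strength} is $a=\E t^2$, so that $\E[t\mid Z]=aZ$. It is an \emph{erasure message} if $|t|\in\{0,1\}$.

For example, $\sqrt s\,Y_{xy}$ is a message about $X_xX_y$ of strength $s$, and the pinning at $x$ is an erasure message about $X_x$ of strength $h$.

\begin{lemma}\label{lem:message}
Let $Z,Z'$ be random signs, $\mathcal F$ a $\sigma$-field, and $t$ a further message about $Z'$. Then $\I(Z\mid\mathcal F,t)=\E g(t^2)$, where $g\colon[0,1]\to[0,1]$ is convex and nondecreasing and does not depend on the law of $|t|$. In particular, replacing $t$ by an erasure message of the same strength cannot decrease $\I$.
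\end{lemma}

A \emph{bridge} of a graph is an edge that lies on no cycle.

\begin{lemma}\label{lem:basic}
Let $H$ be a subgraph of $G$, with graph distance $d_H$.
\begin{enumerate}[label=(\alph*)]
\item Both $w^s_H(x,y)$ and $q_H(x)$ are nondecreasing in $H$ and in $s$.
\item We have $w^s_H(x,y)\ge s^{d_H(x,y)}$ for connected $x,y$. Also $\chi(s)\le\sum_xT_{ps}(o,x)$.
\item If $H$ is finite and connected, then $w_H^s-w_H^{s_0}\le\Delta|H|\,\varepsilon(s_0,s)$ for $s_0\le s$, $s_0<1$.
\item Suppose that $xy$ is a bridge of $H$, and that deleting it leaves the components $H_1\ni x$ and $H_2\ni y$. For $u,u'\in H_1$ and $v\in H_2$,
\[
w^s_H(u,u')=w^s_{H_1}(u,u'),\qquad w^s_H(u,v)=w^s_{H_1}(u,x)\,s\,w^s_{H_2}(y,v).
\]
For inference about labels in $H_1$, the data carried by $xy$ and $H_2$ in the definition of $q^{(n)}_H$ are equivalent to one message about $X_x$, of strength $s\,q^{(n)}_{H_2}(y)$.
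\end{enumerate}
\end{lemma}

The next lemma is our replacement for \eqref{eq:conj}.

\begin{lemma}\label{lem:finite}
Let $H$ be a finite connected graph and $v\in H$. Let $t_1,\dots,t_m$ be messages about the labels of $x_1,\dots,x_m\in H$, with strengths $a_1,\dots,a_m$. The vertices need not be distinct. Put
\[
w_i=w^s_H(v,x_i),\qquad F=\I(X_v\mid Y_H,t_1,\dots,t_m),\qquad N=\sum_iw_ia_i-F .
\]
Then $F\le\sum_ia_i$, and
\begin{equation}\label{eq:finite}
\max_{i\ne j}a_ia_j-\sum_{i\ne j}(1-w_i)a_ia_j\ \le\ N\ \le\ \sum_{i\ne j}a_ia_j,
\end{equation}
where an empty maximum is $0$.
\end{lemma}

\begin{proof}
Replace every message by an erasure message, using Lemma~\ref{lem:message}. Let $\mathcal S$ be the set of indices that are not erased, so that $\mathcal S$ contains each $i$ independently with probability $a_i$. The information about $X_v$ is $0$ if $\mathcal S=\emptyset$, is $w_i$ if $\mathcal S=\{i\}$, and is at most $1$ in any case. This gives $F\le\sum_ia_i$. Since $\sum_iw_ia_i=\E\sum_{i\in\mathcal S}w_i$, it also gives
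\[
N\ge\E\Big[\sum_{i\in\mathcal S}w_i-1;\,|\mathcal S|\ge2\Big]
=\E\big[|\mathcal S|-1;\,|\mathcal S|\ge2\big]-\E\Big[\sum_{i\in\mathcal S}(1-w_i);\,|\mathcal S|\ge2\Big].
\]
The first term on the right is at least $\Pb(i,j\in\mathcal S)=a_ia_j$ for any $i\ne j$. The second is at most $\sum_{i\ne j}(1-w_i)a_ia_j$ by a union bound.

For the upper bound on $N$, return to the original messages and let $f=\sum_it_i\,\E[X_vX_{x_i}\mid Y_H]$. Given $X$ and $Y_H$, the $t_i$ are independent, with mean $a_iX_{x_i}$ and second moment $a_i$. Hence
\[
\E[X_vf]=\sum_iw_ia_i,\qquad \E f^2\le\sum_iw_ia_i+\sum_{i\ne j}a_ia_j .
\]
Conditional expectation is an orthogonal projection, so $F\ge2\E[X_vf]-\E f^2$, which is the claim.
\end{proof}

\paragraph{Percolation.}
Call a function $f\colon 2^E\to[0,\infty]$ \emph{admissible} if it is an increasing limit, or a bounded decreasing limit, of finite increasing functions that each depend on finitely many edges. The maps $H\mapsto q_H(y)$ and $H\mapsto\sum_zw^s_H(y,z)$ are admissible. We use the following form of the BK inequality \cite{BK85}.

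\begin{lemma}\label{lem:BK}
If $f_1,\dots,f_m$ are admissible and $\mathcal E$ is an event on which $\omega_1,\dots,\omega_m$ are disjoint subsets of $\omega$, then $\E[\prod_jf_j(\omega_j);\mathcal E]\le\prod_j\E f_j(\omega)$.
\end{lemma}

The \emph{blocks} of $\omega$ are the components that remain when all its bridges are deleted. A block may be a single vertex. Two vertices are in the same block exactly when two edge-disjoint open paths join them. We write $B(x)$ for the block of $x$.

\begin{lemma}\label{lem:moments}
For each $k\ge1$ there is a universal constant $C_k$ such that $\E|B(o)|^k\le C_k\|T\|^{4k}$.
\end{lemma}

Finally, we quote two results that are needed only for Theorem~\ref{thm:all}.

\begin{theorem}[{\cite{AB87,DT16}}]\label{thm:percsharp}
On a transitive graph, $\sum_xT_p(o,x)<\infty$ for $p<p_c$. There is $c>0$ such that $\theta(p)\ge c(p-p_c)$ for $p\ge p_c$.
\end{theorem}

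\begin{theorem}[{\cite{OAI26}}]\label{thm:p22}
Every infinite, connected, locally finite, nonamenable quasi-transitive graph satisfies $p_c<p_{2\to2}$.
\end{theorem}

For Gromov hyperbolic graphs, Theorem~\ref{thm:p22} was proved earlier in \cite{Hut19}. The general case is a recent preprint, and we use only its statement.

\section{Estimating the Branches}\label{sec:branches}

In this section and the next we assume that $\|T\|<\infty$, so all blocks are almost surely finite. We fix $0<s_0\le s\le1$ with $s_0<1$, and $h\in[0,1]$. We abbreviate
\[
M=M(s,h),\quad \chi_0=\chi(s_0),\quad w=w^s,\quad w^0=w^{s_0},\quad \chi_H(y)=\sum_zw^0_H(y,z),\quad \lambda=1+p\Delta .
\]
In every statement that involves $\chi_0$, we assume that it is finite.

\begin{definition}\label{def:ports}
A \emph{piece} is a finite union $U$ of blocks that is connected in $\omega$. We regard it as an induced subgraph of $\omega$. Its \emph{ports} are of two kinds, and each port $i$ has a \emph{base} $x_i\in U$ and two weights $a_i,b_i$.
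\begin{itemize}
\item Each vertex $x_i\in U$ is an \emph{inner} port, with $a_i=h$ and $b_i=1$.
\item Each open edge $x_iy_i$ with $x_i\in U$ and $y_i\notin U$ is an \emph{outer} port. Such an edge is a bridge. Its \emph{branch} $H_i$ is the component of $y_i$ once the edge is deleted. We put $a_i=s\,q_{H_i}(y_i)$ and $b_i=s_0\chi_{H_i}(y_i)$.
\end{itemize}
\end{definition}

The branches are vertex-disjoint from each other and from $U$. For $n$ so large that $U\subset\Lambda_n$, Lemma~\ref{lem:basic}(d) shows that the ports supply messages about their bases, whose strengths tend to $a_i$ as $n\to\infty$. The inequalities of Lemma~\ref{lem:finite} pass to this limit, and we apply them to ports without further comment.

In particular, suppose that $H$ consists of a connected subgraph $U'\ni u$ of $U$ together with the outer ports based in $U'$ and their branches. Then Lemmas~\ref{lem:finite} and \ref{lem:basic}(d) give
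\begin{equation}\label{eq:portsum}
q_H(u)\le\sum_{i:\,x_i\in U'}a_i,\qquad \chi_H(u)\le\sum_{i:\,x_i\in U'}b_i .
\end{equation}

If a finite set $Q\subset V$ lies in one cluster, its \emph{hull} is the union of the blocks met by self-avoiding open paths between points of $Q$, including paths of length zero. This is the smallest piece containing $Q$. We write $\sum^*$ for a sum over tuples of ports in which no outer port is repeated.

\begin{lemma}\label{lem:upper}
Let $Q\subset V$ be finite, and let $\Gamma$ be a possibly empty set of edges with both endpoints in $Q$. Let $\mathcal C$ be the event that $Q$ lies in one cluster and $\Gamma\subset\omega$, and let $U$ be the hull of $Q$. For every nondecreasing $\psi\ge0$ and all $l,m\ge0$,
\[
\E\Big[\psi(|U|)\sideset{}{^*}\sum b_{k_1}\cdots b_{k_l}\,a_{i_1}\cdots a_{i_m};\,\mathcal C\Big]\le\lambda^{l+m}\chi_0^lM^m\,\E\big[\psi(|U|)|U|^{l+m};\,\mathcal C\big],
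\]
where the sum is over ports of $U$.
\end{lemma}

\begin{proof}
Fix the bases $z_1,\dots,z_{l+m}$, the choice of which ports are outer, and the edges of the outer ports. Let $f=\psi(|U|)\one_{\mathcal C}\one\{z_1,\dots,z_{l+m}\in U\}$. Opening edges can only enlarge the hull, and membership of the hull is witnessed by finitely many edges, so $f$ is admissible. Its value is unchanged if we keep only the open edges inside $U$. These edges, the outer ports and their branches are pairwise disjoint.

By Lemma~\ref{lem:BK}, the contribution of our fixed choices is at most $\E f$ times one factor for each port. The factor is at most $pM$ or $p\chi_0$ for an outer port. For an inner port it is $h\le M$ or $1\le\chi_0$. Each base has one inner port and at most $\Delta$ outer ports, which accounts for $\lambda^{l+m}$. Summing $\E f$ over the bases gives the result.
\end{proof}

Define the symmetric bounded matrix $\Theta=\lambda\|T\|^2T^3$.

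\begin{lemma}\label{lem:attach}
For all $u,z\in V$,
\[
\E[q_\omega(u);\,u\lra z]\le M\,\Theta(u,z),\qquad \E[\chi_\omega(u);\,u\lra z]\le\chi_0\,\Theta(u,z).
\]
\end{lemma}

\begin{proof}
Let $U$ be the hull of $\{u,z\}$. By \eqref{eq:portsum} and Lemma~\ref{lem:upper}, it is enough to show that $\E[|U|;u\lra z]\le\|T\|^2T^3(u,z)$.

If $x\in U$, then some self-avoiding open path $\gamma$ from $u$ to $z$ meets $B(x)$. Take two edge-disjoint open paths from $x$ to a vertex of $\gamma$, and stop each at its first visit to $\gamma$. Call the stopping points $v,v'$, in their order along $\gamma$. The BK inequality gives
\[
\E[|U|;u\lra z]\le\sum_{v,v'}T(u,v)T(v,v')T(v',z)\sum_xT(v,x)T(x,v').
\]
The inner sum is $T^2(v,v')\le\|T\|^2$.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $u_1,\dots,u_m\in V$, and let $f_j\ge0$ be an integrable function of the cluster of $u_j$. Let $\mathcal D$ be the event that these clusters are distinct. Then
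\[
\E\Big[\prod_jf_j;\,\mathcal D\Big]\ge\prod_j\E f_j-\sum_{j<l}\sum_{z\in V}\E[f_j;u_j\lra z]\,\E[f_l;u_l\lra z]\prod_{r\ne j,l}\E f_r .
\]
\end{lemma}

\begin{proof}
Take independent copies $\omega_1,\dots,\omega_m$ of $\omega$, and let $K_j$ be the cluster of $u_j$ in $\omega_j$. Put $\omega^{(m)}=\omega_m$. For $j<m$, let $\omega^{(j)}$ agree with $\omega_j$ on the edges that touch $K_j$ and with $\omega^{(j+1)}$ elsewhere. Given $K_j$, the edges of $\omega_j$ that do not touch $K_j$ are still independent Bernoulli variables. By backward induction, each $\omega^{(j)}$ therefore has the law of $\omega$.

Suppose that the $K_j$ are pairwise vertex-disjoint. An edge touching both $K_j$ and $K_l$ is then closed in both $\omega_j$ and $\omega_l$. So $K_j$ is the cluster of $u_j$ in $\omega^{(1)}$ for every $j$. The left side is thus at least $\E[\prod_jf_j(K_j);\,K_1,\dots,K_m\text{ disjoint}]$. A union bound over a pair $j<l$ and a vertex $z\in K_j\cap K_l$ completes the proof.
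\end{proof}

\section{Expanding the Magnetisation along Bridges}\label{sec:expansion}

\begin{definition}\label{def:terms}
Let $B$ be a block and $k$ one of its ports, which we think of as the entrance. If $k$ is outer, let $\Pc(B,k)$ be the set of all other ports of $B$, and let $H$ be the component of $x_k$ after deleting the edge $k$. If $k$ is inner, let $\Pc(B,k)$ be the set of all ports of $B$, and let $H$ be the whole cluster. Put $F(B,k)=q_H(x_k)$.

Write $a_i^0=a_i$ for inner ports and $a_i^0=(s_0/s)a_i$ for outer ports. With $i,j$ ranging over $\Pc(B,k)$, define
\begin{align*}
N(B,k)&=\sum_iw_B(x_k,x_i)a_i-F(B,k),&
D(B,k)&=\sum_i\big(w_B(x_k,x_i)a_i-w^0_B(x_k,x_i)a_i^0\big),\\
R(B,k)&=\max_{i\ne j}a_ia_j,&
S(B,k)&=\sum_{i\ne j}\big(1-w_B(x_k,x_i)\big)a_ia_j .
\end{align*}
For a function $Z(B,k)$ such as these, set
\[
\av Z=\E\Big[\frac1{|B(o)|}\sum_{k}b_k\,Z(B(o),k)\Big],
\]
where $k$ ranges over all ports of $B(o)$.
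\end{definition}

The terms $R$ and $S$ are the redundancy and the synergy. Every summand of $D$ is nonnegative by Lemma~\ref{lem:basic}(a). Lemma~\ref{lem:finite} gives
\begin{equation}\label{eq:RS}
N\ge R-S,\qquad |N|\le\sum_{i\ne j}a_ia_j .
\end{equation}

\begin{prop}\label{prop:identity}
We have
\begin{equation}\label{eq:identity}
M=h\chi_0+\av D-\av N .
\end{equation}
Moreover, with $B=B(o)$,
\begin{equation}\label{eq:upperDN}
\av{|N|}\le\lambda^3\E|B|^3\,\chi_0M^2,\qquad
\av D\le\lambda^2(\Delta+s^{-1})\,\E|B|^2\,\varepsilon(s_0,s)\,\chi_0M .
\end{equation}
\end{prop}

\begin{proof}
The first bound in \eqref{eq:upperDN} follows from \eqref{eq:RS} and Lemma~\ref{lem:upper} with $Q=\{o\}$. For the second, note that $s-s_0\le\varepsilon(s_0,s)$. Together with Lemma~\ref{lem:basic}(c), this gives
\[
D(B,k)\le\varepsilon(s_0,s)\,(\Delta|B|+s^{-1})\sum_{i\in\Pc(B,k)}a_i,
\]
and Lemma~\ref{lem:upper} applies again.

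We turn to \eqref{eq:identity}. The blocks of the cluster of $o$ form a locally finite tree, which we root at $B(o)$. For the root block, let $k_B$ be the inner port $o$. For any other block $B$, let $k_B$ be the outer port whose branch contains $o$. Put $W_B=w^0_\omega(o,x_{k_B})$ and $F_B=F(B,k_B)$.

If $B'$ is the child of $B$ attached through the outer port $i$, then $a_i^0=s_0F_{B'}$. Lemma~\ref{lem:basic}(d) gives $W_{B'}=W_B\,w^0_B(x_{k_B},x_i)\,s_0$, and also $W_B\,w^0_B(x_{k_B},x)=w^0_\omega(o,x)$ for $x\in B$. By the definitions of $N$ and $D$,
\[
W_BF_B=h\sum_{x\in B}w^0_\omega(o,x)+\sum_{B'\text{ child of }B}W_{B'}F_{B'}+W_B\,(D-N)(B,k_B).
\]
Summing over the blocks of generation less than $n$, we obtain
\begin{equation}\label{eq:telescope}
q_\omega(o)=\sum_{\operatorname{gen}(B)<n}\Big(h\sum_{x\in B}w^0_\omega(o,x)+W_B(D-N)(B,k_B)\Big)+\sum_{\operatorname{gen}(B)=n}W_BF_B .
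\end{equation}
Since $F_B\le1$ and $\E\sum_BW_B\le\chi_0<\infty$, the last sum tends to $0$ in expectation.

Now let $Z$ be one of $D$ and the positive and negative parts of $N$. Send mass $W_BZ(B,k_B)/|B|$ from $o$ to each vertex of each block $B$ of its cluster, and do the same from every other starting vertex. The starting vertices that enter $B(o)$ through a given port $k$ have total weight $b_k$, by Lemma~\ref{lem:basic}(d). So \eqref{eq:mtp} gives
\[
\E\sum_BW_B\,Z(B,k_B)=\av Z .
\]
These quantities are finite by \eqref{eq:upperDN} and Lemma~\ref{lem:moments}. We may therefore take expectations in \eqref{eq:telescope} and let $n\to\infty$.
\end{proof}

The matching lower bounds must hold even when the triangle diagram is not small. We first separate three clusters by starting them far apart, and then join them by a bounded modification.

\begin{prop}\label{prop:lower}
Let $0<p_0\le p_1$ with $\|T_{p_1}\|<\infty$, and let $s_1>0$. There are $c,C\in(0,\infty)$, depending only on $G,p_0,p_1,s_1$, such that for $p\in[p_0,p_1]$ and $s_0\ge s_1$,
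\[
\av R\ge c\,\chi_0M^2,\qquad \av D\ge c\,(s-s_0)\,\chi_0\,(M-Ch).
\]
\end{prop}

\begin{proof}
\emph{Step 1: separating the clusters.}
The matrix $\Theta$ is entrywise nondecreasing in $p$, and at $p_1$ the rows of $\Theta^2$ are square-summable. We can therefore fix $u_1,u_2,u_3$ such that $\Theta^2(u_j,u_l)\le1/6$ for $j\ne l$ and all $p\le p_1$. Let $f_1=\chi_\omega(u_1)$, $f_2=q_\omega(u_2)$ and $f_3=q_\omega(u_3)$. Let $\mathcal D_m$ be the event that $u_1,\dots,u_m$ lie in distinct clusters. Lemmas~\ref{lem:attach} and \ref{lem:separate} give
\begin{equation}\label{eq:step1}
\E[f_1f_2f_3;\mathcal D_3]\ge\tfrac12\chi_0M^2,\qquad \E[f_1f_2;\mathcal D_2]\ge\tfrac12\chi_0M .
\end{equation}

\emph{Step 2: joining them.}
Fix a finite tree in $G$ containing $u_1,u_2,u_3$, with vertex set $Q$ and edge set $\Gamma$. When $\Gamma$ is open, the hull of $Q$ is $U=\bigcup_{x\in Q}B(x)$. In that case let
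\[
\Sigma_3=\sum_{k,i,j\text{ distinct}}b_ka_ia_j,\qquad \Sigma_2=\sum_{k\ne i}b_ka_i,
\]
where the sums run over ports of $U$.

Consider $\omega^+=\omega\cup\Gamma$, which differs from $\omega$ only inside $U(\omega^+)$. The $\omega$-cluster of $u_j$ consists of a connected subgraph of $U(\omega^+)$ together with the outer ports based there and their branches. Distinct clusters use disjoint sets of ports. By \eqref{eq:portsum}, we have $f_1f_2f_3\le\Sigma_3(\omega^+)$ on $\mathcal D_3$ and $f_1f_2\le\Sigma_2(\omega^+)$ on $\mathcal D_2$. The law of $\omega^+$ is that of $\omega$ conditioned on $\Gamma\subset\omega$. So \eqref{eq:step1} gives
\[
\E[\Sigma_m;\,\Gamma\subset\omega]\ge\tfrac12p_0^{|\Gamma|}\chi_0M^{m-1},\qquad m=2,3,
\]
where $|\Gamma|$ is the number of edges. On the other hand, Lemmas~\ref{lem:upper} and \ref{lem:moments} give
\[
\E[|U|\,\Sigma_m;\,\Gamma\subset\omega]\le C\chi_0M^{m-1}.
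\]
By Markov's inequality there is a constant $L$ such that, with $\mathcal E=\{\Gamma\subset\omega,\ |U|\le L\}$,
\begin{equation}\label{eq:step2}
\E[\Sigma_m;\,\mathcal E]\ge c\,\chi_0M^{m-1},\qquad m=2,3 .
\end{equation}

\emph{Step 3: passing to one block.}
Work on $\mathcal E$. Form a tree whose nodes are the blocks of $U$, joined by the bridges inside $U$, and attach one leaf for each port of $U$. For a block $B\subset U$, the edges of this tree at $B$ are exactly the ports of $B$. If $i'$ is the port of $B$ that points towards a port $i$ of $U$, we claim that
\begin{equation}\label{eq:transfer}
a_{i'}\ge s_1^La_i,\qquad b_{i'}\ge s_1^Lb_i .
\end{equation}
This is trivial if $i'=i$. Otherwise $x_i$ is joined to $y_{i'}$ inside $H_{i'}$ by a path of length $d<L$. Discarding all data except this path and the message at $i$ gives $a_{i'}\ge s^{d+1}a_i$. Lemma~\ref{lem:basic}(b) and (d) give $b_{i'}\ge s_0^{d+1}b_i$. This proves \eqref{eq:transfer}.

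Three distinct leaves $k,i,j$ have a median, which is a block $B=B(x)$ with $x\in Q$. The three ports $k',i',j'$ of $B$ that point towards them are distinct. By \eqref{eq:transfer},
\[
b_ka_ia_j\le s_1^{-3L}\,b_{k'}R(B,k').
\]
The piece $U$ has at most $(1+\Delta)L$ ports, and $|B|\le L$. Hence on $\mathcal E$,
\[
\Sigma_3\le C\sum_{x\in Q}\frac1{|B(x)|}\sum_{k'}b_{k'}R(B(x),k').
\]
Each summand over $x$ has expectation $\av R$. With \eqref{eq:step2}, this proves the first bound.

For the second bound, consider a term $b_ka_i$ of $\Sigma_2$. The terms with $i$ inner contribute at most $hL\,\E[\sum_kb_k;\Gamma\subset\omega]\le Ch\chi_0$ to $\E[\Sigma_2;\mathcal E]$, by Lemma~\ref{lem:upper}. If $i$ is outer, let $B$ be the block containing $x_i$, and let $k'\ne i$ be its port pointing towards $k$. Then
\[
D(B,k')\ge w^0_B(x_{k'},x_i)(a_i-a_i^0)\ge s_1^L(s-s_0)a_i .
\]
With \eqref{eq:transfer} this gives $(s-s_0)b_ka_i\le s_1^{-2L}b_{k'}D(B,k')$. Summing as before,
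\[
(s-s_0)\big(\E[\Sigma_2;\mathcal E]-Ch\chi_0\big)\le C\av D,
\]
and \eqref{eq:step2} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eos}]
Divide \eqref{eq:identity} by $\chi_0$. Then apply \eqref{eq:upperDN}, Lemma~\ref{lem:moments} and Proposition~\ref{prop:lower} with $p_0=p_1=p$.
\end{proof}

\section{Characterising the Critical Behaviour}\label{sec:critical}

\begin{assumptionA}
We have $\|T\|<\infty$, and there are $s_1,c_0>0$ such that:
\begin{enumerate}[label=\textbf{(A.\arabic*)}]
\item\label{A1} $\av N\ge c_0\chi_0M^2$ whenever $s_1\le s_0<s_c$, $s_0\le s\le1$ and $h\in[0,1]$;
\item\label{A2} $s_1<s_c<1$.
\end{enumerate}
\end{assumptionA}

\begin{theorem}\label{thm:general}
Under Assumption A, the model has a sharp mean-field transition.
\end{theorem}

\begin{proof}
Let $s_1\le s_0<s_c$ and $s_0\le s\le 1$. By \ref{A2}, $\varepsilon(s_0,s)\le C(s-s_0)$. Propositions~\ref{prop:eos} and \ref{prop:identity} and \ref{A1} therefore give
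\begin{align}
M/\chi(s_0)&\le h+C(s-s_0)M-c_0M^2,\label{eq:U}\\
M/\chi(s_0)&\ge h+c(s-s_0)(M-Ch)-CM^2,\label{eq:L}
\end{align}
where $M=M(s,h)$.

\emph{Step 1: below $s_c$.}
Taking $s_0=s\in[s_1,s_c)$ gives
\[
\frac M{\chi(s)}+c_0M^2\le h\le\frac M{\chi(s)}+CM^2 .
\]
Consequently
\begin{equation}\label{eq:sub}
M(s,0)=0,\qquad \lim_{h\downarrow0}\frac{M(s,h)}h=\chi(s),\qquad M(s,h)\asymp\frac h{\chi(s)^{-1}+\sqrt h}.
\end{equation}

\emph{Step 2: divergence of the susceptibility.}
Suppose that $K=\lim_{s\uparrow s_c}\chi(s)$ is finite. Choose $s\in(s_c,1]$ with $C(s-s_c)\le1/(2K)$, and let $s_0\uparrow s_c$ in \eqref{eq:U}. This gives $M(s,h)\le2Kh$ for all $h$.

Let $\omega_n$ be the restriction of $\omega$ to $\Lambda_n$. Apply the upper bound of \eqref{eq:finite} to the component of $o$ in $\omega_n$, with the pinnings as messages. We obtain
\[
M(s,h)\ge h\sum_{x\in\Lambda_n}\E\,w^s_{\omega_n}(o,x)-h^2|\Lambda_n|^2 .
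\]
Dividing by $h$, and letting first $h\downarrow0$ and then $n\to\infty$, gives $\chi(s)\le2K$. This contradicts $s>s_c$. Hence $\chi(s)\to\infty$ as $s\uparrow s_c$.

\emph{Step 3: the susceptibility exponent.}
Let $s_1\le s_0<s<s_c$. Divide \eqref{eq:U} and \eqref{eq:L} by $M$, which is positive for $h>0$, and let $h\downarrow0$. By \eqref{eq:sub},
\[
c(s-s_0)\Big(1-\frac C{\chi(s)}\Big)\le\frac1{\chi(s_0)}-\frac1{\chi(s)}\le C(s-s_0).
\]
Letting $s\uparrow s_c$ and using Step 2 gives $\chi(s_0)^{-1}\asymp s_c-s_0$. This is (ii) of Definition~\ref{def:mf}. Together with \eqref{eq:sub}, it also gives (iii) for $s<s_c$.

\emph{Step 4: at and above $s_c$.}
Let $s\ge s_c$, and let $s_0\uparrow s_c$ in \eqref{eq:U} and \eqref{eq:L}. If $s-s_c$ is small enough, the results are
\[
c_0M^2\le h+C(s-s_c)M,\qquad CM^2\ge\tfrac12h+c(s-s_c)M .
\]
The first inequality gives $M\le C(s-s_c+\sqrt h)$. For $h>0$ we have $M>0$, so the second gives $M\ge c(s-s_c+\sqrt h)$. This lower bound extends to $h=0$ by \eqref{eq:usc}. We have now proved (iii), and (i) follows because $M(s,0)$ is nondecreasing in $s$.
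\end{proof}

\section{Calculations for Specific Models}\label{sec:specific}

By \eqref{eq:RS}, condition \ref{A1} holds as soon as $\av S$ is at most half of a lower bound $c\chi_0M^2$ on $\av R$. In the first setting the synergy is small because blocks are nearly noiseless. In the second it is small because nontrivial blocks are rare.

\subsection{Near the Percolation Threshold}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Theorem~\ref{thm:p22}, we can fix $p_1\in(p_c,p_{2\to2})$. In this proof, constants are uniform over $p\in[p_c,p_1]$ and $s_0\ge1/2$.

Proposition~\ref{prop:lower} gives $\av R\ge2c_0\chi_0M^2$ for some $c_0>0$. By Lemma~\ref{lem:basic}(b), $1-w_B(x,y)\le(1-s)|B|$ for all $x,y$ in a block $B$. Lemmas~\ref{lem:upper} and \ref{lem:moments} then give
\[
\av S\le(1-s)\,\lambda^3\,\E|B(o)|^3\,\chi_0M^2\le C(1-s)\chi_0M^2 .
\]
Choose $s_1\in[1/2,1)$ with $C(1-s_1)\le c_0$. Then \ref{A1} holds for all $p\in[p_c,p_1]$.

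Now choose $p_*\in(p_c,p_1]$ with $p_c/p_*>s_1$, and let $p\in(p_c,p_*)$. By Lemma~\ref{lem:basic}(b) and Theorem~\ref{thm:percsharp},
\begin{equation}\label{eq:sclower}
s_c\ge p_c/p>s_1 .
\end{equation}
For an upper bound on $s_c$, take $s=1$ and $h=0$. The observations are then noiseless, so $M=\theta(p)>0$. For $s_0\in[s_1,s_c)$, Proposition~\ref{prop:identity} and \ref{A1} give
\[
0\le\theta(p)/\chi_0\le C(1-s_0)\theta(p)-c_0\theta(p)^2 .
\]
Letting $s_0\uparrow s_c$ and using Theorem~\ref{thm:percsharp}, we find that
\begin{equation}\label{eq:scupper}
1-s_c\ge c\,\theta(p)\ge c\,(p-p_c)>0 .
\end{equation}
So \ref{A2} holds and Theorem~\ref{thm:general} applies. The bounds \eqref{eq:sclower} and \eqref{eq:scupper} give $1-s_c\asymp p-p_c$.
\end{proof}

\subsection{Graphs with Small Spectral Radius}\label{sec:spread}

Let $p=\kappa/\Delta$, and assume that $p\|A\|\le1/2$ and $\Delta\ge2\kappa$. In this subsection, all constants depend only on $\kappa$.

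\begin{lemma}\label{lem:loops}
We have $\|T\|\le2$, and
\[
\sum_{u\sim o}\Theta(o,u)\le C,\qquad \sum_{u,u'\sim o}\Theta^2(u,u')\le C\Delta,\qquad \E\big[|B(o)|^3;\,|B(o)|>1\big]\le C\Delta^{-1/2}.
\]
\end{lemma}

\begin{proof}
Counting paths gives the entrywise bound $T\le\sum_{n\ge0}(pA)^n$, so $\|T\|\le2$. As $\lambda=1+\kappa$, we also have $\|\Theta\|\le C$. Testing $\Theta^2$ against the indicator of the neighbours of $o$ gives the second estimate.

Next, $A(o,o)=0$, and $A^n(o,o)\le\Delta\|A\|^{n-2}$ for $n\ge2$. Therefore
\[
\sum_{u\sim o}T^3(o,u)\le\sum_{n\ge1}\binom{n+2}2p^nA^{n+1}(o,o)\le\kappa\sum_{n\ge1}\binom{n+2}22^{-(n-1)}\le C,
\]
which is the first estimate.

If $|B(o)|>1$, then $o$ lies on an open cycle. This has probability at most $\sum_{n\ge3}p^nA^n(o,o)\le\kappa^2/\Delta$. The third estimate now follows from Cauchy--Schwarz and Lemma~\ref{lem:moments}.
\end{proof}

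\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Put $s_1=1/(2\kappa)$. Lemma~\ref{lem:basic}(b) gives $\chi(s)\le\sum_{n\ge0}(\kappa s)^n$, so $s_c\ge1/\kappa>s_1$.

\emph{Step 1: redundancy.}
Let $s_0\ge s_1$. For distinct neighbours $u_1,u_2,u_3$ of $o$, let
\[
f_0=\one\{o\text{ is isolated}\},\qquad f_1=\chi_\omega(u_1),\qquad f_2=q_\omega(u_2),\qquad f_3=q_\omega(u_3).
\]
Let $\mathcal D$ be the event that $o,u_1,u_2,u_3$ lie in distinct clusters. By Lemmas~\ref{lem:attach} and \ref{lem:separate},
\[
\E[f_0f_1f_2f_3;\mathcal D]\ge(1-p)^\Delta\chi_0M^2\Big(1-\sum_j\Theta(o,u_j)-\sum_{j<l}\Theta^2(u_j,u_l)\Big).
\]
By Lemma~\ref{lem:loops}, the average of the last bracket over ordered triples of distinct neighbours is at least $1-C/\Delta$.

On $\{f_0=1\}\cap\mathcal D$, open the three edges $ou_j$. This map is injective, and it multiplies probabilities by $(p/(1-p))^3\ge p^3$. In the new configuration, $B(o)=\{o\}$ has exactly these three outer ports, and
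\[
\sum_kb_kR(B(o),k)\ge s_1^3f_1f_2f_3 .
\]
Each new configuration arises from at most six ordered triples. Since $(1-p)^\Delta\ge e^{-2\kappa}$, for large $\Delta$ we obtain
\[
\av R\ge\tfrac16s_1^3\,p^3\Delta(\Delta-1)(\Delta-2)\,e^{-2\kappa}(1-C/\Delta)\,\chi_0M^2\ge c\,\chi_0M^2 .
\]

\emph{Step 2: synergy.}
The term $S(B,k)$ vanishes when $|B|=1$. Lemma~\ref{lem:upper} with $\psi(n)=\one\{n>1\}$, followed by Lemma~\ref{lem:loops}, gives $\av S\le C\Delta^{-1/2}\chi_0M^2$. Hence \ref{A1} holds for large $\Delta$. Taking $s_0=s$ and $h=0$ in \eqref{eq:identity}, we deduce that
\begin{equation}\label{eq:noorder}
M(s,0)=0\qquad\text{for }s_1\le s<s_c .
\end{equation}

\emph{Step 3: the critical point.}
Let $s\in(0,1]$ and $h>0$. Apply the upper bound of \eqref{eq:finite} to $B(o)$ with $v=o$. In the linear term, keep only the outer ports based at $o$, for which $w_i=1$. An edge $ou$ is such a port exactly when it is open and closing it disconnects $u$ from $o$. Using Lemma~\ref{lem:upper} for the quadratic term, and then Lemmas~\ref{lem:attach} and \ref{lem:loops},
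\[
M\ge\frac{sp}{1-p}\sum_{u\sim o}\E[q_\omega(u);\,u\not\lra o]-\lambda^2\E|B(o)|^2M^2
\ge\kappa s(1-C/\Delta)M-CM^2 .
\]
These steps do not involve $\chi_0$. Divide by $M>0$ and let $h\downarrow0$, using \eqref{eq:usc}. We find that $M(s,0)>0$ whenever $\kappa s(1-C/\Delta)>1$.

Comparing with \eqref{eq:noorder} gives $\kappa s_c\le(1-C/\Delta)^{-1}$. For large $\Delta$, this is the stated bound and it implies $s_c<1$. So \ref{A2} holds, and Theorem~\ref{thm:general} applies.
\end{proof}

\appendix
\section{Proofs of the Preliminaries}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:message}]
Let $m=\E[Z'\mid\mathcal F]$ and $\varrho=\operatorname{Cov}(Z,Z'\mid\mathcal F)$. Given $\mathcal F$ and $|t|=r$, the message has sign $\pm$ with probability $(1\pm rm)/2$. By Bayes' rule, the conditional mean of $Z$ then becomes
\[
\E[Z\mid\mathcal F]\pm\frac{r\varrho}{1\pm rm}.
\]
The increment has conditional mean zero and conditional variance $r^2\varrho^2/(1-r^2m^2)$. We interpret this as $0$ if $|m|=1$, since then $\varrho=0$. Thus
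\[
g(u)=\I(Z\mid\mathcal F)+\E\Big[\frac{u\varrho^2}{1-um^2}\Big],
\]
which is convex and nondecreasing. By convexity, $\E g(t^2)\le(1-a)g(0)+ag(1)$, and the right side is the value for an erasure message of strength $a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
By martingale convergence, $w_H^s$ is the increasing limit of its values on finite subgraphs. Also $q_H^{(n)}$ depends only on the edges that touch $\Lambda_n$. It therefore suffices to treat finite $H$.

(a) More observations cannot decrease $\I$. Monotonicity in $s$ follows by applying Lemma~\ref{lem:message} to one edge at a time.

(b) Using only the observations along a shortest path gives information exactly $s^{d_H(x,y)}$. For the second claim, replace each edge observation by an erasure message of strength $s$. The product $X_xX_y$ is then known if $x$ and $y$ are joined by non-erased edges, and is uniform otherwise. The non-erased edges of $\omega$ form percolation with parameter $ps$.

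(c) Raise the strength from $s_0$ to $s$ one edge at a time. By convexity, each step adds
\[
g(s)-g(s_0)\le\frac{s-s_0}{1-s_0}\big(g(1)-g(s_0)\big)\le\frac{s-s_0}{1-s_0},
\]
and there are at most $\Delta|H|$ edges. By (b), we also have $w^s_H-w^{s_0}_H\le1-s_0^{|H|}\le|H|(1-s_0)$.

(d) The families $(X_uX_x)_{u\in H_1}$ and $(X_yX_v)_{v\in H_2}$ and the sign $X_xX_y$ are independent. Each edge observation depends on only one of the three. They therefore remain independent given the observations, and both identities follow.

Let $\mathcal G$ denote the data carried by $xy$ and $H_2$. Given $X_x$, it is independent of all other labels and data in $H_1$. Hence $t=\E[X_x\mid\mathcal G]$ is a sufficient statistic for it. We have
\[
t=\sqrt s\,Y_{xy}\,\E[X_y\mid\text{data in }H_2],
\]
so $\E t^2=s\,q^{(n)}_{H_2}(y)$. The law of $t$ is symmetric, because $Y_{xy}$ is a uniform sign independent of the data in $H_2$. The law of $t$ given $X_x$ has density $1+tX_x$ with respect to this symmetric law. This says precisely that $t$ is a message about $X_x$.
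\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:BK}]
Suppose first that each $f_j$ is increasing and depends on finitely many edges. If $f_j(\omega_j)>r_j$ for all $j$, then the increasing events $\{f_j>r_j\}$ occur disjointly. The BK inequality \cite{BK85} bounds the probability of this by $\prod_j\Pb(f_j>r_j)$. Integrating over $r_1,\dots,r_m\ge0$ gives the claim.

Increasing limits are handled by monotone convergence. For a bounded decreasing limit $f=\lim_n f^{(n)}$, use $f\le f^{(n)}$ and $\E f^{(n)}\to\E f$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Suppose that $x_1,\dots,x_k\in B(o)$. We construct edge-disjoint open trails $\gamma_1,\dots,\gamma_k$ in turn. Given the first $j-1$, take two edge-disjoint open paths from $x_j$ to $o$. Stop each at its first visit to $\{o\}\cup\gamma_1\cup\dots\cup\gamma_{j-1}$, and call the stopping points $v_j$ and $v_j'$. Together the stopped paths form a trail $\gamma_j$, possibly trivial, from $v_j$ through $x_j$ to $v'_j$.

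Mark $x_j$ on $\gamma_j$. For each of $v_j$ and $v'_j$, either record that it equals $o$, or mark it on an earlier trail that contains it. Record also the order of the marks along each trail. The number of possible records is at most a constant $C_k$. The marks cut the trails into at most $4k$ segments. For a fixed record and fixed positions of the marks, the BK inequality bounds the probability by a product with one factor of $T$ for each segment.

Now sum over the positions of the marks on $\gamma_k$. If this trail has $m$ segments, the sum is $T^m(v_k,v_k')\le\|T\|^m$. After using this bound, the marks on $\gamma_{k-1}$ occur only in the factors belonging to $\gamma_{k-1}$, so we can sum over them in the same way. Continuing down to $\gamma_1$, and using $\|T\|\ge1$, we obtain
\[
\E|B(o)|^k=\sum_{x_1,\dots,x_k}\Pb\big(x_1,\dots,x_k\in B(o)\big)\le C_k\|T\|^{4k}.\qedhere
\]
\end{proof}

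\end{document}
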